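# Multifractal eigenfunctions on arbitrary quantum graphs, with sharp frequency and energy exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nietschmann proved that every admissible mass exponent $\tau$ is realized by eigenfunctions of large Kirchhoff star graphs with rationally independent edge lengths. We prove this for every sequence of connected graphs without vertices of degree two, with arbitrary $\delta$-couplings and bounded potentials. We also make it quantitative. Let $n$ be the number of edges and $D=-\tau'(1)$ the information dimension. For comparable edge lengths, the eigenfunctions realizing $\tau$ have spectral density at least $\exp(-n^{D+o(1)})$. For random lengths, one of them has wave number at most $\exp(n^{D+o(1)})$. For every $\tau\neq0$, star graphs attain both bounds.

## 1. Introduction

### 1.1 Setting

Throughout, $\Gamma$ is a finite connected graph with edge set $E$, $|E|=n$, and no vertex of degree two. Loops and multiple edges are allowed. Vertices of degree one are *leaves*, and the others are *interior*. After rescaling, the edge lengths $L=(L_e)$ lie in $[1,\Lambda]$.

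We consider $\mathcal H=-d^2/ds^2+V$ with $V$ real and bounded. At each vertex $v$ we impose a $\delta$-condition: $\psi$ is continuous at $v$, and its outgoing derivatives sum to $\alpha_v\psi(v)$, where $\alpha_v\in\mathbb R$. At any leaf we may impose the Dirichlet condition instead. Put $Q=\max(\|V\|_\infty,\max_v|\alpha_v|)$. Eigenfunctions are taken real.

As in [N], the *mass measure* of an eigenfunction $\psi$ is
$$\mu_\psi(e)=\frac{\|\psi_e\|_\infty^2}{\sum_{e'}\|\psi_{e'}\|_\infty^2}.$$
The *mass exponent* of a sequence of probability measures $\mu_n$ on $n$ points is
$$\tau(q)=\limsup_{n\to\infty}\frac{\log\sum_e\mu_n(e)^q}{\log n},\qquad q\ge1 .$$
Call $\tau:[1,\infty)\to\mathbb R$ *admissible* if it is convex, $1-q\le\tau(q)\le0$, and $q\tau'(q)\le\tau(q)$. Here $\tau'$ is the right derivative. By [N, Theorem 1.3], the admissible functions are exactly the mass exponents. The *information dimension* of $\tau$ is
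$$D=-\tau'(1)\in[0,1].$$
It vanishes only for $\tau=0$.

### 1.2 Previous results

Keating and Ueberschär [KU1] constructed star graphs whose eigenfunctions have certain non-affine mass exponents. Their recent paper [KU2] treats point-like scatterers on tori. The strongest realization theorem for graphs that I know of is the following.

> **Theorem** (Nietschmann [N, Theorem 1.4]). Consider a sequence of star graphs with Dirichlet leaves, $V=0$, coupling $\alpha=0$, and rationally independent lengths. Every admissible $\tau$ is the mass exponent of some sequence of eigenfunctions.

This theorem gives no bound on the location or the frequency of these eigenfunctions. In [N, Theorem 1.5] the eigenvalues are located, but the star is built from the target measure and the coupling must satisfy a spectral repulsion condition.

For a fixed general graph with Kirchhoff conditions and generic lengths, Colin de Verdière [CdV] described the semiclassical measures as the closure of the image of a Gauss map. He obtained qualitative positive-density statements, and showed that the minimal supports are cycles and leaf-to-leaf paths. This description does not say which scaling laws occur. For Neumann stars, Kameni and Schubert [KaS] showed that a weighted mean of the eigenfunction entropies stays bounded as $n\to\infty$. So one expects multifractal states to be atypical on stars.

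### 1.3 New results

Let $S(\tau,\varepsilon)$ be the set of $k\ge\pi$ such that $k^2$ is a simple eigenvalue whose eigenfunction satisfies
$$\left|\frac{\log\sum_e\mu_\psi(e)^q}{\log n}-\tau(q)\right|\le\varepsilon q\qquad\text{for all }q\ge1 .$$
Let $\mathcal N(K)$ count the eigenvalues up to $K^2$ with multiplicity. By Weyl's law [BK], $\mathcal N(K)\sim K\sum_eL_e/\pi$. The *lower* and *upper densities* of a set $S$ of wave numbers are the lower and upper limits of $\#(S\cap[0,K])/\mathcal N(K)$ as $K\to\infty$.

The letters $C,c,n_0$ denote positive absolute constants, and $C,c$ may change from line to line.

**Theorem 1 (all graphs).** *Let $n\ge n_0$, let $\tau$ be admissible, and let $\varepsilon\ge3\log\log n/\log n$.*

*(a) If the lengths are rationally independent, then $S(\tau,\varepsilon)$ has lower density at least*
$$\exp\big(-Cn^{D}\log n\,\log(n\Lambda)\big).$$

*(b) Suppose the $L_e$ are independent random variables in $[1,2]$ with probability densities bounded by $n$, and $Q\le n$. Then, with probability at least $1-n^{-2}$,*
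$$\min S(\tau,\varepsilon)\le\exp\big(Cn^{D}\log^2n\big).$$

Thus Nietschmann's theorem holds for every sequence of such graphs, including trees, lattices, complete graphs and expanders, and for all couplings and potentials. The upper limit in the mass exponent becomes a limit with an explicit rate. Some restriction on vertices of degree two is necessary, as a subdivided interval shows.

The exponent $D$ cannot be lowered in either part.

**Theorem 2 (sharpness).** *Consider stars with $n$ edges, Dirichlet leaves, $V=0$ and central coupling $\alpha_n\in\mathbb R$. Fix an admissible $\tau\ne0$. Let $\varepsilon_n\to0$ with $\varepsilon_n\ge3\log\log n/\log n$.*

*(a) If the lengths are rationally independent and $\log\Lambda_n\le n^{o(1)}$, then the lower and upper densities of $S(\tau,\varepsilon_n)$ are both $\exp(-n^{D+o(1)})$.*

*(b) If the lengths are independent and uniform on $[1,2]$, and $|\alpha_n|\le n$, then almost surely $\min S(\tau,\varepsilon_n)=\exp(n^{D+o(1)})$.*

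Theorem 1 follows from a result that prescribes the masses edge by edge.

**Theorem 3 (prescribed profiles).** *Let $n\ge n_0$. There are a partition $E=E_0\sqcup\dots\sqcup E_M$ and marked edges $e_j\in E_j$, depending only on the combinatorial graph, with $M\ge n/3$ and $|E_j|\le2\log_2n+3$, such that the following holds.*

*Let $1\le N\le M$, $R\ge\max(n,\Lambda)$, and $1\ge w_0=w_1\ge w_2\ge\dots\ge w_N\ge1/R$. Put $E^*=E_0\cup\dots\cup E_N$ and $n^*=|E^*|$. Call $\kappa\ge\pi$ good if $\kappa^2$ is a simple eigenvalue with an eigenfunction whose masses $m_e=\|\psi_e\|_\infty^2$ satisfy*
$$m_{e_j}\ge w_j,\qquad \max_{e\in E_j}m_e\le Cw_j\quad(0\le j\le N),\qquad\sum_{e\notin E^*}m_e\le\frac1R.\tag{1}$$

*(a) If the lengths are rationally independent, the good $\kappa$ have lower density at least $R^{-14n^*}$.*

*(b) Under the hypotheses of Theorem 1(b), with probability at least $1-n^{-2}$ there is a good $\kappa\le R^{100n^*}$.*

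This also controls the moments of order $q<1$, which are not considered in [N].

**Corollary 4.** *Let $n\ge n_0$ and let the lengths be rationally independent. For every probability vector $\nu$ on $n$ points and every $q_0\in(0,1]$, a set of eigenfunctions of positive lower density satisfies*
$$\Big|\log\sum_e\mu_\psi(e)^q-\log\sum_i\nu_i^q\Big|\le(1+q)(\log\log n+C)\qquad\text{for all }q\ge q_0 .$$

### 1.4 Method

We use the flow $k\mapsto kL$ on the torus of edge phases, following Barra and Gaspard [BG]. Giving an edge phase zero amounts to contracting it, an idea used in [CdV]. We contract a suitable tree, so that the marked edges behave like the edges of a star. A discrepancy argument chooses signs for which the tree carries little mass.

Only the phases on $E^*$ are tuned, and only to polynomial accuracy. The remaining phases need only avoid a resonance. This is why the cost is governed by $n^D$ rather than by $n$.

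We use the Kronecker–Weyl theorem in the following form. If $L$ is rationally independent, the lower asymptotic proportion of time that $kL$ spends in an open subset of the torus is at least its Haar measure. For a finite union of boxes, the proportion converges to the Haar measure.

## 2. Waves

Let $\mathbb T^E=(\mathbb R/2\pi\mathbb Z)^E$, with the sup-distance and Haar probability measure. Orient the edges, with pendant edges pointing towards their leaves.

A *wave* is a family $f=(f_e)$ of real solutions of $f_e''=-f_e$ on $\mathbb R$. Put
$$|f_e|^2=f_e(0)^2+f_e'(0)^2,\qquad \|f\|^2=\sum_e|f_e|^2 .$$
Given phases $x\in\mathbb T^E$, each of the $2n$ half-edges $h$ has a value $u_h$ and an outgoing derivative $p_h$. These are $(f_e(0),f_e'(0))$ at the initial end of $e$, and $(f_e(x_e),-f_e'(x_e))$ at the terminal end. At both ends, $u_h^2+p_h^2=|f_e|^2$.

Let $P$ be the orthogonal projection on $\mathbb R^{2n}$ that averages over the half-edges at each non-Dirichlet vertex and is zero at Dirichlet vertices. Define
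$$B_xf=(I-P)u+Pp .$$
The two summands are orthogonal. So $B_xf=0$ means that $f$ satisfies the vertex conditions with all $\alpha_v=0$. The map $B_x$ acts between spaces of dimension $2n$, and
$$\|B_x-B_{x'}\|\le\operatorname{dist}(x,x').\tag{2}$$
These definitions make sense for any graph and any set of Dirichlet vertices.

The first lemma uses the bond scattering matrix of Kottos and Smilansky [KoS].

**Lemma 5.** *Take any graph with at most $n$ edges and any set of Dirichlet vertices. Call $x$ non-resonant if $\|f\|\le20n\|B_xf\|$ for all waves $f$. For every $x$ and every vector $L$ with entries in $[1,2]$, the set of $t\in[0,1]$ for which $x+tL$ is non-resonant has measure at least $1/2$. The non-resonant set has Haar measure at least $1/2$.*

*Proof.* Let $\bar h$ be the half-edge opposite to $h$ on the edge $e$, and put $(J_xz)_h=e^{ix_e}z_{\bar h}$. A direct computation gives $u+ip=J_x(u-ip)$. The matrix $U_x=(2P-I)J_x$ is unitary, and
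$$(U_x-I)(u-ip)=-2(I-P)u+2iPp .$$
Since $\|u-ip\|=\sqrt2\|f\|$, we get
$$\|B_xf\|\ge2^{-1/2}\operatorname{dist}(1,\operatorname{spec}U_x)\,\|f\|.$$
Hence $x$ is non-resonant if every eigenphase of $U_x$ is at distance at least $\gamma=1/(8n)$ from $2\pi\mathbb Z$.

We have $\frac d{dt}U_{x+tL}=iU_{x+tL}\operatorname{diag}(L)$, where each length appears twice in $\operatorname{diag}(L)$. By Rellich's theorem, the eigenphases and unit eigenvectors $z$ of this analytic unitary family can be chosen analytic in $t$. Each phase has derivative $\langle\operatorname{diag}(L)z,z\rangle\in[1,2]$. So during $[0,1]$ it spends time at most $2\gamma$ within $\gamma$ of $2\pi\mathbb Z$. The total over all phases is at most $4n\gamma=1/2$. Integrating over $x$ gives the last assertion. ∎

The second lemma passes from waves to eigenfunctions of $\mathcal H$.

**Lemma 6.** *Suppose $\ker B_x\ne0$. Let $0<\eta\le c/\Lambda$, $k\ge(1+Q)/\eta$ and $\operatorname{dist}(kL,x)\le\eta$. Then $\mathcal H$ has an eigenvalue $\kappa^2$ with $|\kappa-k|\le C\eta$. For each corresponding eigenfunction $\psi$, the wave $g$ defined by $g_e(0)=\psi_e(0)$ and $g_e'(0)=\psi_e'(0)/\kappa$ satisfies*
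$$\|B_xg\|\le C\Lambda\eta\|g\|,\qquad\tfrac12|g_e|\le\|\psi_e\|_\infty\le2|g_e|.\tag{3}$$

*Proof.* Let $A$ be the diagonal matrix with entry $\alpha_v/\deg v$ on the half-edges at a non-Dirichlet vertex $v$, and zero elsewhere. It commutes with $P$, and $\|A\|\le Q$. An edgewise $H^2$ function with boundary values $\tilde u$ and outgoing derivatives $\tilde p$ belongs to the domain of $\mathcal H$ exactly when
$$(I-P)\tilde u=0,\qquad P\tilde p=A\tilde u.\tag{4}$$

Take $f\in\ker B_x$ with $\|f\|=1$, and let $u,p$ be its boundary data at the phases $kL$. By (2), $\|B_{kL}f\|\le\eta$. The function $F_e(s)=f_e(ks)$ satisfies
$$\|F\|_{L^2}^2\ge\sum_e|f_e|^2\Big(\frac{L_e}2-\frac1{2k}\Big)\ge\frac14 .$$

Put $\xi=-(I-P)u$ and $\zeta=-Pp+APu/k$, so that $\|\xi\|+\|\zeta\|\le C\eta$. Fix a smooth cutoff $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and is supported in $[0,1/2)$. Let
$$G=\sum_h\chi(s_h)(\xi_h\cos ks_h+\zeta_h\sin ks_h),$$
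where $s_h$ is the distance along the edge from the end $h$. Then $F+G$ satisfies (4). Moreover $\|G\|_{L^2}\le C\eta$ and $\|G''+k^2G\|_{L^2}\le Ck\eta$. Since $Q\le k\eta$,
$$\|(\mathcal H-k^2)(F+G)\|_{L^2}\le Ck\eta\,\|F+G\|_{L^2}.$$
By self-adjointness there is an eigenvalue within $Ck\eta$ of $k^2$. This proves the first assertion.

On an edge, $y=(\psi_e,\psi_e'/\kappa)$ solves $y'=\kappa(y_2,-y_1)+(0,Vy_1/\kappa)$. Duhamel's formula and Gronwall's inequality give
$$\big|y(s)-(g_e(\kappa s),g_e'(\kappa s))\big|\le(e^{Q\Lambda/\kappa}-1)|g_e|\le C\Lambda\eta|g_e| .$$
Since $\kappa L_e\ge\pi$, this gives the second part of (3). Together with (4) it gives $\|B_{\kappa L}g\|\le C\Lambda\eta\|g\|$. Finally $\operatorname{dist}(\kappa L,x)\le C\Lambda\eta$, so (2) gives the first part of (3). ∎

## 3. Two combinatorial lemmas

**Lemma 7.** *Let $n\ge2$. There are an interior vertex $o$, a partition $E=E_0\sqcup\dots\sqcup E_M$ and marked edges $e_j\in E_j$, with $M\ge n/3$ and $|E_j|\le2\log_2n+3$, such that for every $j$:*

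1. *the unmarked edges of $E_0\cup\dots\cup E_j$ form a tree $T_j$, whose vertex set $W_j$ contains $o$ and consists of interior vertices;*
2. *one end of $e_j$ lies in $W_j$, and the other lies in $W_j$ or is a leaf.*

*Proof.* Choose any interior vertex $o$, and start from the one-vertex tree with $W_{-1}=\{o\}$. Suppose $E_0,\dots,E_{j-1}$ have been chosen and some edge is unused. Every end of a used edge lies in $W_{j-1}$ or is a leaf. By connectedness, some unused edge $e$ has an end in $W_{j-1}$. Let $b$ be its other end. If $b\in W_{j-1}$ or $b$ is a leaf, take $E_j=\{e\}$ and $e_j=e$.

Otherwise, consider the subgraph induced on the interior vertices outside $W_{j-1}$. Let $\mathcal T$ be a breadth-first search tree, rooted at $b$, of the component of $b$ in this subgraph. Put $r=\lfloor\log_2n\rfloor$.

Suppose that every edge of $\Gamma$ at a vertex of depth at most $r$ belonged to $\mathcal T\cup\{e\}$. Each such vertex has degree at least three, so it would have at least two children. Then $\mathcal T$ would have at least $2^{r+1}>n$ edges, which is impossible.

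So some vertex $v$ of depth at most $r$ meets an edge $e_j\notin\mathcal T\cup\{e\}$. The other end $v'$ of $e_j$ is a leaf, a vertex of $W_{j-1}$, or a vertex of $\mathcal T$ of depth at most $r+1$. Let $E_j$ consist of $e$, $e_j$, the path in $\mathcal T$ from $b$ to $v$ and, in the last case, the path from $b$ to $v'$. These are at most $2r+3$ unused edges, and properties 1 and 2 hold.

Continue until all edges are used. Interior vertices have degree at least three, so $|W_M|\le2n/3$. Hence $M+1=n-(|W_M|-1)\ge n/3+1$. ∎

This is the partition in Theorem 3. Fix $N\le M$, and write $T=T_N$ and $W=W_N$. For an edge $t$ of $T$, let $W(t)$ be the vertex set of the component of $T-t$ not containing $o$. We call $W$ and the sets $W(t)$ *branches*.

For $U\subset W$, let $\iota_j(U)\in\{0,1,2\}$ be the number of ends of $e_j$ in $U$. If a tree edge $t$ lies in $E_j$, then $T_{j-1}$ contains $o$ and avoids $t$. Therefore $W(t)\cap W_{j-1}=\emptyset$, and
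$$\iota_i(W(t))=0\qquad\text{for }t\in E_j,\ i<j.\tag{5}$$

The next proof is the classical argument that two permutations have bounded discrepancy (see [S]).

**Lemma 8.** *For each $J\subset\{0,\dots,N\}$ there are signs $\sigma_j=\pm1$ such that $|\sum_{j\in J}\sigma_j\iota_j(U)|\le4$ for every branch $U$.*

*Proof.* Order $W$ by a depth-first search from $o$, so that every branch is an interval. For each $e_j$, call one of its ends in $W$ the first end. Call the other the second end if it also lies in $W$.

List $J$ in the order of the first ends. Separately, list the indices that have a second end in the order of those ends. Break ties arbitrarily. In each list, match the entries in positions $(1,2),(3,4),\dots$. A union of two matchings has no odd cycle, so we can choose signs that are opposite on every matched pair.

A branch selects an interval from each list. In each interval all signs cancel, except possibly those of the first and last entries. ∎

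## 4. The construction

Fix $N$, $R$ and $(w_j)$ as in Theorem 3. Since $R\ge n\ge n_0$, a fixed positive power of $R$ absorbs any absolute constant.

Let $\Gamma'$ be the graph formed by the edges outside $E^*$, with its vertices in $W$ declared Dirichlet. Every other vertex of $\Gamma'$ has all its edges in $\Gamma'$ and keeps its type. For phases $y\in\mathbb T^{E\setminus E^*}$, write $B'_y$ for the operator of Section 2 on $\Gamma'$. If $\Gamma'$ is empty, all conditions on $y$ are vacuous.

For a wave $g$ on $\Gamma$ and given phases, let $\beta(g)$ be the average of the values $u_h$ at the root $o$.

**Proposition 9.** *Every non-resonant $y$ extends to a point $x=x(y)\in\mathbb T^E$ for which there is a wave $f\in\ker B_x$ with $\beta(f)=1$ and*
$$|f_{e_j}|\ge R^4\sqrt{w_j},\qquad\max_{e\in E_j}|f_e|\le200R^4\sqrt{w_j}\quad(0\le j\le N),\qquad\|f|_{\Gamma'}\|\le R^2.\tag{6}$$
*Moreover, every wave $g$ satisfies*
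$$\|g-\beta(g)f\|\le R^7\|B_xg\|.\tag{7}$$

*Proof.* We construct $f$ with value $1$ at every vertex of $W$.

**Step 1: edges outside $E^*$.** On $\Gamma'$, solve $B'_yf=\mathbf 1_W$, where $\mathbf 1_W$ is the indicator of the half-edges at $W$. The solution has value $1$ at $W$ and satisfies the conditions at the other vertices of $\Gamma'$. Its norm is at most $20n\sqrt{2n}\le R^2$.

For $U\subset W$, let $b(U)$ be the sum of its outgoing derivatives at the vertices of $U$. By Cauchy–Schwarz, $|b(U)|\le R^3$.

**Step 2: marked edges.** Parametrize $e_j$ from its initial end, which lies in $W$. Put $f_{e_j}(s)=\cos s+d_j\sin s$, with $d_j$ chosen below, and set
$$x_{e_j}=\begin{cases}2\arctan d_j&\text{if both ends lie in }W,\\ \arctan d_j+\pi/2&\text{if }e_j\text{ ends at a Dirichlet leaf},\\ \arctan d_j&\text{if }e_j\text{ ends at another leaf}.\end{cases}$$
At each end in $W$, the value is $1$ and the outgoing derivative is $d_j$. At a Dirichlet leaf the value is zero. At any other leaf the derivative is zero.

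For $U\subset W$, the sum of the outgoing derivatives at $U$ along non-tree edges is
$$\Phi(U)=b(U)+\sum_{j=0}^N\iota_j(U)d_j .$$

Let $a_j$ be the power of two with $R^4\sqrt{w_j}\le a_j<2R^4\sqrt{w_j}$. Then
$$2R^4\ge a_0=a_1\ge a_2\ge\dots\ge a_N\ge R^3 .$$
Apply Lemma 8 separately to each set $\{j\ge2:a_j=2^l\}$, and put $d_j=\sigma_ja_j$ for $j\ge2$. If $j\ge1$ and $U$ is a branch with $\iota_i(U)=0$ for $2\le i<j$, then
$$\Big|b(U)+\sum_{i\ge2}\iota_i(U)d_i\Big|\le R^3+4\Big(a_j+\frac{a_j}2+\cdots\Big)\le9a_j.\tag{8}$$

Put $d_1=20a_1$, and define $d_0$ by the equation $\Phi(W)=0$. By (8) with $j=1$,
$$11a_1\le\iota_0(W)|d_0|\le49a_1 .$$
Thus $a_j\le|d_j|\le49a_j$ for all $0\le j\le N$.

**Step 3: tree edges.** For $t\in T$ set $x_t=0$. At phase zero, a wave has equal values and opposite outgoing derivatives at the two ends. Give $f_t$ value $1$ and outgoing derivative $-\Phi(W(t))$ at its end in $W(t)$.

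Let $v\ne o$ have parent edge $t$ and child edges $t'$. The outgoing derivatives at $v$ sum to
$$\Phi(\{v\})+\sum_{t'}\Phi(W(t'))-\Phi(W(t))=0 .$$
At $o$ they sum to $\Phi(W)=0$. Hence $B_xf=0$.

Let $t\in E_j$ be a tree edge. If $j\ge2$, then (5) and (8) give $|\Phi(W(t))|\le9a_j$. If $j\le1$, then $|\Phi(W(t))|\le(49+40+9)a_1$. Therefore $|f_e|\le100a_j$ for every $e\in E_j$, and (6) follows.

**Step 4: stability.** Replacing $g$ by $g-\beta(g)f$, we may assume $\beta(g)=0$. Let $u,p$ be the boundary data of $g$, and put $\delta=\|B_xg\|$.

At each vertex of $W$, every $u_h$ is within $\delta$ of the vertex average. The values at the two ends of a tree edge are equal. Moving along $T$ from $o$, we get
$$|u_h|\le3n\delta\qquad\text{for every half-edge }h\text{ at }W.\tag{9}$$

On $\Gamma'$, (9) gives $\|B'_y(g|_{\Gamma'})\|\le Cn^{3/2}\delta$. By non-resonance, $\|g|_{\Gamma'}\|\le Cn^{5/2}\delta$.

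On a marked edge $e=e_j$, use the identities
$$g_e'(0)\sin x_e=g_e(x_e)-g_e(0)\cos x_e,\qquad g_e'(0)\cos x_e=g_e'(x_e)+g_e(0)\sin x_e .$$
In the first two cases of Step 2, $|\sin x_e|\ge1/(2|d_j|)$ and $|g_e(x_e)|\le3n\delta$. In the third case, $|\cos x_e|\ge1/(2|d_j|)$ and $|g_e'(x_e)|\le\delta$. With (9), this gives $|g_e|\le C|d_j|n\delta\le CR^5\delta$ in all cases.

For a tree edge $t$, sum $p_h$ over all half-edges at $W(t)$. The sum has absolute value at most $\sqrt{2n}\|Pp\|\le\sqrt{2n}\,\delta$. Tree edges inside $W(t)$ contribute zero. Non-tree edges contribute at most $CR^6\delta$ in absolute value. The only remaining term is the outgoing derivative along $t$. With (9), we obtain $|g_t|\le CR^6\delta$.

Summing squares over the edges gives $\|g\|\le CR^{13/2}\delta\le R^7\delta$. ∎

## 5. Proof of Theorem 3

Put $\eta=R^{-12}$. Let $\mathcal O\subset\mathbb T^E$ be the open $\eta$-neighbourhood of $\{x(y):y\text{ non-resonant}\}$.

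**Claim.** *If $k\ge(1+Q)/\eta$ and $kL\in\mathcal O$, then there is a good $\kappa$ with $|\kappa-k|\le1/2$.*

*Proof.* Choose $x=x(y)$ within $\eta$ of $kL$, and take $\kappa$ from Lemma 6. Let $\psi$ be any eigenfunction for $\kappa^2$, with associated wave $g$. By (3) and (7),
$$\|g-\beta(g)f\|\le CR^{-4}\|g\|\le\tfrac12\|g\|.$$
So the linear functional $\psi\mapsto\beta(g)$ is injective on the eigenspace, and $\kappa^2$ is simple.

Normalize $\psi$ by $\beta(g)=4R^{-4}$. By (6), $\|g\|\le8R^{-4}\|f\|\le C\sqrt R$. Hence
$$\|g-4R^{-4}f\|\le R^{-3}.$$
Since $\sqrt{w_j}\ge R^{-1/2}$, the bounds (1) follow from (6) and the second part of (3). ∎

**Proof of (a).** Put $p=\eta/\pi\ge R^{-13}$. By Lemma 5 and Fubini's theorem, $\mathcal O$ has Haar measure at least $p^{n^*}/2$. By the Kronecker–Weyl theorem and the Claim, the unit intervals centred at good wave numbers cover a subset of $[0,K]$ of measure at least $Kp^{n^*}/2-o(K)$. So there are at least that many good wave numbers up to $K+1$.

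Weyl's law gives $\mathcal N(K)\le(1+o(1))KR^2/\pi$. Since $n^*\ge2$, the lower density is at least $R^{-2}p^{n^*}\ge R^{-14n^*}$. ∎

**Proof of (b).** We first record an equidistribution estimate. Let $\ell$ be uniform on $[1,2]$, and let $I,I'\subset\mathbb R/2\pi\mathbb Z$ be arcs of normalized length $p$. If $k\ge1$ and $\Delta\ge1$, then
$$\mathbb P(k\ell\in I)=p+O(1/k),\qquad\mathbb P\big(k\ell\in I,\ (k+\Delta)\ell\in I'\big)=p^2+O\Big(\frac\Delta k+\frac1\Delta\Big).\tag{10}$$

Indeed, for a $2\pi$-periodic function $G$ with values in $[0,1]$, the integral $\int_1^2G(\omega\ell)\,d\ell$ differs from the mean of $G$ by $O(1/\omega)$. This gives the first estimate.

For the second, let $G(\theta)$ be the normalized length of $I\cap(I'-\theta)$. Its mean is $p^2$. Cut $[1,2]$ into intervals of length $2\pi/k$ and a shorter remainder. On each full interval, $k\ell$ runs once around the circle while $\Delta\ell$ varies by $O(\Delta/k)$. So the proportion of the interval on which both conditions hold is $G(\Delta\ell_0)+O(\Delta/k)$, for every point $\ell_0$ of the interval. Averaging over $\ell_0$ and summing shows that the probability is $\int_1^2G(\Delta\ell)\,d\ell+O(\Delta/k)$. This proves (10).

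Now condition on the lengths outside $E^*$. Assume first that the lengths in $E^*$ are uniform. Put $Y=\lceil R^{30n^*}\rceil$. By Lemma 5, for $i=1,\dots,Y$ we can choose
$$k_i\in[Y^3+2iY,\ Y^3+2iY+1]$$
such that $y_i=(k_iL_e)_{e\notin E^*}$ is non-resonant. These choices do not depend on the lengths in $E^*$.

Let $\mathcal A_i$ be the event that $k_iL_e$ is at distance less than $\eta$ from $x(y_i)_e$ for every $e\in E^*$. On this event $k_iL\in\mathcal O$. For $i\ne j$ we have $Y\le|k_i-k_j|\le2Y^2$. Thus (10) and independence give
$$\mathbb P(\mathcal A_i)=p^{n^*}+O(n^*/Y),\qquad\mathbb P(\mathcal A_i\cap\mathcal A_j)=p^{2n^*}+O(n^*/Y).$$
The number of these events that occur has mean at least $Yp^{n^*}/2$ and variance at most $Cn^*Y$. By Chebyshev's inequality, the probability that none occurs is at most
$$\frac{Cn^*}{Yp^{2n^*}}\le Cn^*R^{-4n^*}\le R^{-2n^*}.$$

In general, the joint density of the lengths in $E^*$ is at most $R^{n^*}$. So the probability that no $\mathcal A_i$ occurs is at most $R^{-n^*}\le n^{-2}$.

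Hence, with probability at least $1-n^{-2}$, some $k\in[Y^3,2Y^3]$ has $kL\in\mathcal O$. Since $Q\le n$, the Claim applies and gives a good $\kappa\le3Y^3\le R^{100n^*}$. ∎

## 6. Proofs of Theorem 1 and Corollary 4

Every admissible law can be carried by at most $n^D$ atoms.

**Lemma 10.** *Let $\tau$ be admissible and $N_0=\lfloor n^D\rfloor$. Define*
$$w_j=\inf_{q\ge1}\big(n^{\tau(q)}/j\big)^{1/q},\qquad1\le j\le N_0 .$$
*Then $1\ge w_1\ge\dots\ge w_{N_0}\ge1/n$, and for all $q\ge1$,*
$$\tfrac12n^{\tau(q)}\le\sum_{j=1}^{N_0}w_j^q\le(1+\log n)\,n^{\tau(q)}.$$

*Proof.* Monotonicity and $w_1\le1$ are clear. The upper bound follows from $w_j^q\le n^{\tau(q)}/j$.

Fix $q$, and let $r\mapsto b-ar$ be the right tangent to $\tau$ at $q$. Admissibility gives $b=\tau(q)-q\tau'(q)\ge0$. Convexity gives $a\le D$ and $b-a\le\tau(1)=0$. So $0\le b\le a\le D$.

Since $\tau(r)\ge b-ar$ for all $r\ge1$, we have $w_j\ge n^{-a}$ for $j\le n^b$. Therefore
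$$\sum_jw_j^q\ge\lfloor n^b\rfloor n^{-aq}\ge\tfrac12n^{\tau(q)}.$$
At $q=1$ we have $a=b=D$, which gives $w_{N_0}\ge n^{-D}\ge1/n$. ∎

By the bound on $|E_j|$, an eigenfunction satisfying (1) obeys, for every $q>0$,
$$\sum_{j=1}^Nw_j^q\le\sum_em_e^q\le C^{1+q}\log n\sum_{j=1}^Nw_j^q+\sum_{e\notin E^*}m_e^q.\tag{11}$$

**Proof of Theorem 1.** Apply Theorem 3 with the weights of Lemma 10, $w_0=w_1$, $N=\min(N_0,M)$ and $R=\max(n,\Lambda)$.

We have $N\ge N_0/3$, so the first $N$ weights carry at least a third of each moment sum. For $q\ge1$, the last term in (11) is at most $R^{-q}\le n^{\tau(q)}$. Hence
$$\tfrac16n^{\tau(q)}\le\sum_em_e^q\le C^q(\log n)^2n^{\tau(q)}.$$
In particular, $1/6\le\sum_em_e\le C\log^2n$. Normalizing gives
$$\Big|\log\sum_e\mu_\psi(e)^q-\tau(q)\log n\Big|\le q(2\log\log n+C)\le3q\log\log n .$$
So every good $\kappa$ lies in $S(\tau,\varepsilon)$. Finally,
$$n^*\le(N+1)(2\log_2n+3)\le Cn^D\log n ,$$
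and both assertions follow from Theorem 3. ∎

**Proof of Corollary 4.** Arrange $\nu$ in decreasing order, and put $R=\max(\Lambda,n(6n)^{1/q_0})$. Use the weights $w_j=\nu_j$ for those $j\le M$ with $\nu_j\ge1/R$, and $w_0=w_1$.

For $q\ge q_0$ we have $nR^{-q}\le n^{-q}/6\le\frac16\sum_i\nu_i^q$. It follows that $\sum_{j\ge1}w_j^q\ge(\frac13-\frac16)\sum_i\nu_i^q$. The last term in (11) is at most $nR^{-q}$. Therefore
$$\tfrac16\sum_i\nu_i^q\le\sum_em_e^q\le C^{1+q}\log n\sum_i\nu_i^q .$$
Normalize using the case $q=1$, and apply Theorem 3(a). ∎

## 7. Stars: proof of Theorem 2

Theorem 1 gives the lower bound on the density and the upper bound on $\min S$. We prove the opposite bounds.

In both parts the lengths are rationally independent, almost surely so in (b). An eigenfunction with wave number $\kappa\ge\pi$ equals $A_i\sin\kappa s$ on the $i$-th edge, where $s$ is the distance from the leaf.

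Suppose it vanished at the centre. The derivative condition would force at least two of the $A_i$ to be nonzero, and both corresponding lengths would lie in $(\pi/\kappa)\mathbb Z$. This contradicts rational independence. Hence no $\sin\kappa L_i$ vanishes, and
$$\mu_\psi(i)=\frac{\sin^{-2}\kappa L_i}{\sum_j\sin^{-2}\kappa L_j},\qquad\kappa\sum_i\cot\kappa L_i=-\alpha_n.\tag{12}$$

For $x\in\mathbb T^n$ put
$$r_i(x)=\frac{2n}\pi\operatorname{dist}(x_i,\pi\mathbb Z)\in[0,n],\qquad Z_x(t)=\#\{i:r_i(x)\le t\}.$$
Let $m$ be an integer with $1\le m\le n/24$. Call $x$ *$m$-regular* if $Z_x(4m)\ge m$ and $Z_x(t)<6t$ for all integers $t\ge m$.

**Lemma 11.**

*(i) Suppose the $x_i$ are independent, and each $x_i \bmod\pi$ has density between $1/2$ and $2$ relative to the uniform law. Then $x$ is $m$-regular with probability at least $1-3e^{-m/4}$.*

*(ii) If $x$ is $m$-regular and $\operatorname{dist}(\kappa L,x)\le\pi/(2n)$, then the measure in (12) gives mass at least $1/400$ to some set of $24m$ edges.*

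*Proof.* (i) The variable $Z_x(t)$ is a sum of independent indicators. We have $\mathbb EZ_x(t)\le2t$ and $\mathbb EZ_x(4m)\ge2m$. The Chernoff bounds give
$$\mathbb P(Z_x(4m)<m)\le e^{-m/4},\qquad\mathbb P(Z_x(t)\ge6t)\le e^{-6t+2(e-1)t}\le e^{-2t}.$$
Summing over $t\ge m$ proves (i).

(ii) Let $\rho_1\le\dots\le\rho_n$ be the numbers $r_i(\kappa L)$ in increasing order. Since $|r_i(\kappa L)-r_i(x)|\le1$, we have $\rho_m\le5m$. For $j>24m$, regularity at $t=\lfloor j/6\rfloor$ gives $\rho_j\ge j/6-2\ge j/12$. Thus
$$\sum_{j\le m}\rho_j^{-2}\ge\frac1{25m},\qquad\sum_{j>24m}\rho_j^{-2}\le\frac6m .$$
Now use $2\theta/\pi\le\sin\theta\le\theta$ on $[0,\pi/2]$. The first $24m$ edges in this order have mass at least $(1+150\pi^2/4)^{-1}>1/400$. ∎

Fix $0<\gamma<D$ and put $m=\lfloor n^\gamma\rfloor$. Since $\tau'(1)=-D$, there is a $q>1$ with $\tau(q)<(1-q)\gamma$. Under the conclusion of Lemma 11(ii), Hölder's inequality gives
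$$\sum_i\mu_\psi(i)^q\ge400^{-q}(24m)^{1-q}=n^{(1-q)\gamma+o(1)}.$$
For large $n$, this is incompatible with $\kappa\in S:=S(\tau,\varepsilon_n)$. Taking $\Lambda=\max_iL_i$ and $\delta=\pi/(2n\Lambda)$, we conclude that
$$\kappa\in S\ \text{ and }\ |k-\kappa|\le\delta\quad\Longrightarrow\quad kL\text{ is not }m\text{-regular}.\tag{13}$$

**Proof of (a).** The function $k\mapsto k\sum_i\cot kL_i$ is strictly decreasing between its positive poles. An interval of length $2\delta$ contains at most $n$ poles, and hence, by (12), at most $n+1$ points of $S$.

The non-regular set is a finite union of boxes. By Lemma 11(i), its Haar measure is at most $3e^{-m/4}$. From (13) and the Kronecker–Weyl theorem,
$$2\delta\,\#(S\cap[0,K])\le(n+1)\big(3e^{-m/4}K+o(K)\big).$$
Since $\mathcal N(K)\ge(1-o(1))K\Lambda/\pi$, the upper density of $S$ is at most $3n(n+1)e^{-m/4}$. As $\gamma<D$ was arbitrary, this proves (a).

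**Proof of (b).** For $k\ge\pi$, the variable $kL_i$ is uniform on an interval of length at least $\pi$. So Lemma 11(i) applies to $x=kL$.

Put $K=e^{m/8}$, and consider the grid in $[\pi,K]$ that starts at $\pi$ and has spacing $\pi/(4n)\le\delta$. It has at most $2nK$ points. By (13), if $S$ meets $[\pi,K]$, then $kL$ is non-regular at some grid point $k$. Therefore
$$\mathbb P\big(\min S\le e^{m/8}\big)\le6ne^{-m/8}.$$
This bound is summable in $n$, and so is the failure probability in Theorem 1(b). Apply the Borel–Cantelli lemma, and let $\gamma$ increase to $D$ along a sequence. Almost surely,
$$\frac{\log\log\min S}{\log n}\longrightarrow D .\qquad∎$$
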